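\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rema}[lemma]{Remark}

\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\mr}{\mathrm}
\newcommand{\Mbar}{\overline{\mathfrak{M}}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rh}{\check{\rho}}
\newcommand{\Qv}{\check{Q}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\vd}{\operatorname{vd}}
\newcommand{\vir}{\mathrm{vir}}

\begin{document}

\title{Cohomological field theory for dormant Miura opers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple adjoint group in characteristic $p>2h$, where $h$ is the
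Coxeter number. For each parabolic subgroup $P$ we construct a virtual
fundamental class on the moduli stack of dormant generic Miura opers of type
$P$, and we prove that it defines a homogeneous cohomological field theory.
The case $P=G$ is Wakabayashi's $2$d TQFT of dormant opers. For a Borel
subgroup the theory is not topological, and we determine it in all genera.
Its quantum product deforms to the tensor product of the Frobenius algebra of
dormant opers with the quantum cohomology of the flag variety. It follows that
the virtual classes are tautological in cohomology, are given by an explicit
sum over stable graphs, and satisfy Virasoro constraints.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper constructs a family of cohomological field theories (CohFTs) from
opers with vanishing $p$-curvature, and solves the member of this family
attached to a Borel subgroup. These theories are analogues, for an arbitrary
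root system, of Witten's $r$-spin theory, with the characteristic $p$ in the
role of $r$. The solution links the enumerative geometry of dormant opers to
the Gromov--Witten theory of flag varieties. We explain the background first
and then state the results.

\subsection*{0.1}
Dormant opers arose in Mochizuki's $p$-adic Teichm\"uller theory \cite{Moc}
and in the study of Frobenius-destabilized bundles \cite{JP}. Wakabayashi
\cite{Wak1}, \cite{Wak2} constructed their moduli stack over $\Mbar_{g,r}$
and gave it a virtual fundamental class. For $G$ of type $A$, $B$ or $C$ he
obtained a CohFT and an analogue of the Witten--Kontsevich theorem; see
\cite{Wak5} for factorization in type $D$. His stated models were the moduli
of $r$-spin curves and of stable maps. However, the stack of dormant opers is
finite over $\Mbar_{g,r}$ and has the same dimension. So this CohFT lies in
degree $0$, and its descendant integrals are multiples of those of a point
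\cite[Proposition 6.1.2]{Wak2}.

It is natural to ask whether dormant opers also produce a theory with classes
of positive degree, as the two models do. Witten \cite{Wit} derived the
$r$-spin class from the coset $\mr{SU}(2)/\mr{U}(1)$ coupled to topological
gravity, and it was constructed algebraically in \cite{PV}. This coset is the
first of the Kazama--Suzuki models $G/L$ \cite{KS}, where $L$ is a Levi
subgroup. Their topological twists have been studied by physical methods
\cite{BHT}, but we know of no construction of the corresponding classes on
$\Mbar_{g,r}$ for a general pair $(G,L)$.

\subsection*{0.2}
Let $G$ be a simple adjoint group over an algebraically closed field $k$ of
characteristic $p>2h$. Let $P$ be a parabolic subgroup containing the negative
Borel subgroup $B^-$, let $L$ be its Levi subgroup, and let $\Phi_P$ be the
set of positive roots that are not roots of $L$. A \emph{Miura $P$-oper} is a
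$G$-oper with a horizontal reduction to $P$ that is everywhere transversal to
the oper reduction (cf.\ Definition \ref{defM}). For $P=G$ it is just a
$G$-oper. For $P=B^-$ it is a generic Miura oper in the sense of \cite{Fre}
and \cite{Wak3}.

At each marked point, a dormant Miura $P$-oper has an \emph{exponent} in the
finite set $\Delta_P:=\mf t^{\mr{reg}}(\mathbb F_p)/W_L$. Write
$\mf Z^P_{g,\vec a}$ for the moduli stack of $r$-pointed stable curves of
genus $g$ with a dormant Miura $P$-oper of exponents
$\vec a=(a_1,\dots,a_r)$. For $x\in\mathbb F_p^\times$ let
$[x]\in\{1,\dots,p-1\}$ be its representative, and put
\begin{equation}\label{charges}
\deg(a):=\sum_{\alpha\in\Phi_P}\frac{[\alpha(a)]-\hgt\alpha}{p},
\qquad
\hat c:=\sum_{\alpha\in\Phi_P}\Bigl(1-\frac{2\hgt\alpha}{p}\Bigr).
\end{equation}
Let $\mc H_P$ be the $\QQ$-vector space with basis $\{e_a\}_{a\in\Delta_P}$
and pairing $\eta(e_a,e_b)=\delta_{a,-b}$.

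\begin{intthm}[cf.\ Propositions \ref{moduli}, \ref{obs} and Theorem \ref{cohft}]\label{A}
The stack $\mf Z^P_{g,\vec a}$ is finite over $\Mbar_{g,r}$. It has a perfect
obstruction theory of virtual dimension $3g-3+r-\mathsf D$, where
\[
\mathsf D=(g-1)\hat c+\sum_{j=1}^r\deg(a_j).
\]
The push-forwards
$\Lambda^P_{g,r}(e_{a_1},\dots,e_{a_r})\in A^{\mathsf D}(\Mbar_{g,r})_\QQ$
of the virtual fundamental classes form a CohFT on $(\mc H_P,\eta)$ with unit
$e_{\rh}$.
\end{intthm}

For simply laced $G$, the number $3\hat c$ is the central charge of the
Kazama--Suzuki model $G/L$ at level $p-h$. For $G=\mr{PGL}_2$ and $P=B^-$, the
stack classifies pre-Tango structures \cite{Wak3}, and \eqref{charges} gives
the degrees of Witten's $p$-spin theory. These comparisons are motivation
only; no physics is used below.

For $P=G$ we obtain a $2$d TQFT in every Lie type. It is the one of
\cite{Wak2} whenever the latter is defined. We denote its Frobenius algebra
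by $\mc V$. It has a basis $\{b_\lambda\}$ indexed by
\[
\mathsf A:=\{\lambda\in\rh+\Qv \mid 0<\alpha(\lambda)<p
\text{ for all positive roots }\alpha\},
\]
where $\Qv$ is the coroot lattice. Its three-point number
$N_{\lambda_1\lambda_2\lambda_3}$ is the length of the scheme of dormant
$G$-opers on $\PP^1$ with radii $\lambda_1,\lambda_2,\lambda_3$.

\subsection*{0.3}
Now let $P=B^-$, and drop it from the notation. Every element of $\Delta$ is
$w^{-1}\lambda$ modulo $p$ for a unique $(\lambda,w)\in\mathsf A\times W$.
The exponents $\varepsilon_i:=\rh-\check\alpha_i$ are those of the Bethe roots
in the Gaudin model (cf.\ \cite{Fre}, \cite{Wak4}). For
$m=\sum m_i\check\alpha_i$ with all $m_i\ge0$, write $e_\varepsilon^m$ for
the list containing $m_i$ copies of each $e_{\varepsilon_i}$. We shift the
theory in these directions:
\begin{equation}\label{shift}
\Lambda^t_{g,r}(v_1,\dots,v_r):=\sum_m\frac{t^m}{m!}\,
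\mr{pr}_*\Lambda_{g,r+|m|}(v_1,\dots,v_r,e_\varepsilon^m).
\end{equation}
Here $\mr{pr}$ forgets the added points. Since $\deg(\varepsilon_i)=1-2/p$,
the $m$-th term has degree $\mathsf D-2|m|/p$, so the sum is finite. The
classes $\Lambda^t$ again form a CohFT with unit \cite[\S\,1.1]{PPZ1}. Its
degree $0$ part $\omega^t$ defines a product $*_t$ on $\mc H[t]$.

Let $Y=G/B^-$. Let $QH$ be the small quantum cohomology ring, over $\QQ[q]$,
of the complex flag variety of the same type. We denote by $\sigma_w$ the
Schubert class of codimension $\ell(w)$.

\begin{intthm}[cf.\ Theorem \ref{product}]\label{B}
Put $q_i=t_i^p$. Then the assignment
\[
t^{\rh-w^{-1}\lambda}\,e_{w^{-1}\lambda}\longmapsto b_\lambda\otimes\sigma_w
\]
is an isomorphism of algebras
$(\mc H[t^{\pm1}],*_t)\cong\mc V\otimes_\QQ QH[t^{\pm1}]$. It carries $\eta$
to $t^{2\rh}$ times the product of the two pairings. In particular, $*_t$ is
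semisimple for general $t$.
\end{intthm}

Thus the virtual number of solutions of the Bethe equations in characteristic
$p$ is a number of dormant opers times a Gromov--Witten invariant of $Y$; see
\eqref{allgenus}.

\subsection*{0.4}
Theorem \ref{B} determines the classes of all degrees and all genera.

\begin{intthm}[cf.\ Theorems \ref{graphs} and \ref{virasoro}]\label{C}
\begin{itemize}
\item[(i)]
Fix a general complex value of $t$. For each $\lambda\in\mathsf A$ there is a
unique series $R_\lambda=1+\sum_{n\ge1}R_{\lambda,n}z^n$ of endomorphisms of
$QH|_{q=t^p}$ such that
\begin{gather*}
\bigl[R_{\lambda,n+1},\tfrac1p\,c_1(Y)*\bigr]=(n+\mu_\lambda)R_{\lambda,n}
\qquad(n\ge0),\\
\text{where}\quad
\mu_\lambda(\sigma_w)=\Bigl(\ell(w)-\frac{\dim Y}{2}
+\frac{2\langle w\rho,\lambda\rangle}{p}\Bigr)\sigma_w .
\end{gather*}
Let $R=\bigoplus_\lambda R_\lambda$, and let $R.\omega^t$ be Givental's sum
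over stable graphs. In cohomology, $\Lambda_{g,r}(e_{a_1},\dots,e_{a_r})$ is
the degree $\mathsf D$ part of $(R.\omega^t)_{g,r}(e_{a_1},\dots,e_{a_r})$,
and the parts of higher degree vanish. In particular, this class is
tautological.
\item[(ii)]
The partition function of dormant generic Miura $G$-opers is annihilated by
the Virasoro operators \eqref{Ln}.
\end{itemize}
\end{intthm}

We prove Theorems \ref{B} and \ref{C} only for the Borel subgroup. For the
intermediate parabolic subgroups we construct the theory but do not compute it.

\subsection*{0.5}
The obstruction theory follows the pattern of \cite[Theorem 4.2.1]{Wak2}. The
new point is that the obstruction spaces still form a vector bundle for the
non-reductive group $P$. We make no use of generic \'etaleness. Shifting to a
semisimple point and applying Teleman's theorem \cite{Tel} is the strategy of
Pandharipande, Pixton and Zvonkine \cite{PPZ1}, \cite{PPZ2}. Theorem \ref{B}
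should be compared with the $\mf{sl}_2$ Verlinde algebra that they found inside
the $r$-spin theory.

The main work is in Theorem \ref{B}. By Cartier descent, a Miura structure on
a fixed dormant oper is a section of a flag bundle. The stack $\mf Z$
compactifies these sections by letting Bethe roots collide, which is different
from the compactification by stable maps. We show that the boundary does not
contribute in two situations: when the oper has two singular points, and when
the degree of the section is very dominant. The first determines a
$QH$-module structure on $\mc H[t^{\pm1}]$. The second then determines the
product, because $QH$ is an integral domain.

\subsection*{Notation and Conventions}
We fix opposite Borel subgroups $B,B^-$ with $B\cap B^-=T$. The simple roots
are $\alpha_i$, the simple reflections are $s_i$, and $w_0$ is the longest
element of the Weyl group $W$. We write $\rho$ (resp., $\rh$) for the half sum
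of the positive roots (resp., coroots), and $\Qv_+$ for the monoid generated
by the $\check\alpha_i$. For $m=\sum m_i\check\alpha_i$ put $|m|=\sum m_i$,
$m!=\prod m_i!$ and $t^m=\prod t_i^{m_i}$. The cocharacter $\rh$ gives a
grading $\mf g=\bigoplus\mf g_j$, and $f\in\mf g_{-1}$ is a sum of generators
of the negative simple root spaces.

For the parabolic subgroup $P$, let $\mf u$ be the nilradical of $\mf p$ and
$\mf z$ the center of $\mf l$. Let $B_L=B\cap L$, with unipotent radical
$N_L$, and let $\Phi_L^+$ be the set of positive roots of $L$. The degrees of
the basic invariants of $W_L$ on $\mf t$ are denoted by $\mathsf d_j$; exactly
$\dim\mf z$ of them equal $1$. Regularity in $\mf t$ always refers to $G$.

Since $p>2h$, the Killing form is nondegenerate, $\mr{ad}(f)$ is injective on
$\mf g_j$ for $j\geq 1$, and Kostant's slice theorem holds for $L$. The
exponential of $\mf n_L$ is defined, and the $p$-th power map vanishes on
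$\mf n_L$. Also $\mf t(\mathbb F_p)=(\rh+\Qv)/p\Qv$. As $W\ltimes p\Qv$ acts
simply transitively on alcoves, $(\lambda,w)\mapsto w^{-1}\lambda$ is a
bijection $\mathsf A\times W\to\mf t^{\mr{reg}}(\mathbb F_p)$. We put
$\lambda^*=-w_0\lambda$.

A statement holds for \emph{deep} $d\in\Qv$ if it holds whenever all
$\alpha_i(d)$ exceed some constant. This constant never depends on the
multi-index $\kappa$ that appears below. For the axioms of a CohFT with unit,
see \cite[Definition 5.2.1]{Wak2}.

\section{Dormant Miura opers}

In this section we define Miura $P$-opers and their moduli. We also describe
the effect of adding a marked point.

\subsection{Horizontal sections}
Let $\pi:X\to S$ be a pointed nodal curve over a $k$-scheme, let $\Sigma$ be
the divisor of marked points, and put $\Omega=\omega_{X/S}(\Sigma)$. All
connections take values in $\Omega$. \'Etale locally, $\Omega^\vee$ is
generated by a derivation $\partial$ with $\partial^p=\partial$. One takes
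$y\partial_y$ on the smooth locus, where the coordinate $y$ is invertible or
defines a marked point, and $x\partial_x-y\partial_y$ at a node.

A connection is \emph{dormant} if its $p$-curvature
$\nabla_\partial^p-\nabla_\partial$ vanishes. In that case $\nabla_\partial$
generates an action of the linearly reductive group scheme $\mu_p$. We give
$\Omega^p$ its canonical connection and $\mc O(-\Sigma)$ the connection $d$.

\begin{lemma}\label{hor}
Let $\mc F$ be a vector bundle on $X$ with a dormant connection, and let
$\mc F^\nabla$ be its sheaf of horizontal sections.
\begin{itemize}
\item[(i)] $\mc F^\nabla$ is an $S$-flat coherent sheaf on the Frobenius twist
$X^{(1)}$. Its formation is exact and commutes with base change.
\item[(ii)] The Cartier operator gives
$\mr{Coker}(\nabla)\cong(\mc F\otimes\Omega^p)^\nabla$.
\item[(iii)] Let $X$ be smooth and proper over $k$. Represent the eigenvalues
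of minus the residues, at all marked points, by integers
$n_\nu\in\{0,\dots,p-1\}$. Then $p\deg\mc F^\nabla=\deg\mc F-\sum n_\nu$.
\end{itemize}
\end{lemma}

\begin{proof}
The operator $1-\nabla_\partial^{p-1}$ projects $\mc F$ onto $\mc F^\nabla$
along the image of $\nabla_\partial$. This gives (i), and it gives (ii)
locally. The local isomorphisms glue, since they agree with the usual Cartier
operator on the smooth unmarked locus (cf.\ \cite[\S\,1.2]{Og}). For (iii),
use Cartier descent away from $\Sigma$ and a basis of eigenvectors of
$\nabla_\partial$ near $\Sigma$.
\end{proof}

\subsection{Miura opers and their moduli}

\begin{defi}\label{defM}
A \emph{Miura $P$-oper} on $X$ is a $B_L$-torsor $\mc E$ together with a
connection on the induced $P$-torsor which, in suitable local trivializations
of $\mc E$, has the form
\begin{equation}\label{form}
\nabla_\partial=\partial+f+v,\qquad v\in\mf b_L\otimes\mc O_X .
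\end{equation}
\end{defi}

Inducing from $B_L$ to $B$ gives a $G$-oper. Since $B\cap P=B_L$, a Miura
$P$-oper is the same as a $G$-oper with a transversal horizontal reduction to
$P$.

Let $f_L$ be the component of $f$ in $\mf l$, and let
$f_L+\mf v\subset f_L+\mf b_L$ be the Kostant slice. The group $N_L$ fixes
$f-f_L$. So the normal form theory of opers (\cite{BD}, \cite[\S\,2]{Wak1})
applies, and gives the following. For each generator $\partial$ of
$\Omega^\vee$ there is a unique trivialization in which \eqref{form} holds
with $v\in\mf v\otimes\mc O_X$. In particular, Miura $P$-opers have no
automorphisms. Their sheaf is a torsor under
\[
\mc U:=\textstyle\bigoplus_j\Omega^{\mathsf d_j}.
\]
A Miura $P$-oper amounts to an oper for the adjoint group of $L$ together with
a connection on the $L/[L,L]$-torsor induced by $\Omega^{\rh}$.

At a marked point take $\partial=y\partial_y$. The \emph{exponent} is the
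image of $-(f_L+v(0))$ in $\mf l/\!\!/L=\mf t/W_L$. It determines the value
$v(0)$ in the normal form, and conversely. For $P=G$ we call it the
\emph{radius}; this differs by a sign from \cite{Wak2}.

If the connection is dormant, its residue $f+v(0)$ is regular in $\mf g$ and
equal to its own $p$-th power. Its image in $\mf l$ is then \'etale locally
conjugate to a Frobenius-invariant section of $\mf t^{\mr{reg}}$. Hence, over
any base, the exponent of a dormant Miura $P$-oper is locally constant with
values in $\Delta_P$. Conversely, if the exponent is $a\in\Delta_P$, the
residue is $P$-conjugate to $-a$, so the $p$-curvature vanishes at the marked
point.

For $\vec a\in\Delta_P^r$, let $\mf A^P_{g,\vec a}$ be the stack of pointed
stable curves with a Miura $P$-oper of exponents $\vec a$. Let
$\mf Z^P_{g,\vec a}$ be the closed substack of dormant ones.

\begin{prop}\label{moduli}
The stack $\mf A^P_{g,\vec a}$ is empty unless
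\begin{equation}\label{residue}
\textstyle\sum_j a_j-(2g-2+r)\rh\quad\text{has zero component in }\mf z .
\end{equation}
If this holds, it is a torsor over $\Mbar_{g,r}$ under the vector bundle
$\mc T:=\pi_*\,\mc U(-\Sigma)$, of rank
$(g-1)\dim\mf l+r|\Phi_L^+|+\dim\mf z$. The stack $\mf Z^P_{g,\vec a}$ is
finite over $\Mbar_{g,r}$.
\end{prop}

\begin{proof}
The sheaf of Miura $P$-opers with given exponents is a torsor under
$\mc U(-\Sigma)$. The summands with $\mathsf d_j\ge2$ have no $R^1\pi_*$. So
the obstruction to a section lies in
$\mf z\otimes R^1\pi_*\omega=\mf z\otimes\mc O$. On the dense locus of smooth
curves, the residue theorem identifies it, up to sign, with the constant in
\eqref{residue}. The rank follows from Riemann--Roch.

Dormant opers for the adjoint group of $L$ form a finite stack over
$\Mbar_{g,r}$ by \cite[Theorem C]{Wak1}. The dormant connections on the
$L/[L,L]$-torsor are cut out, in a torsor under $\mf z\otimes\pi_*\omega$, by
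equations whose leading part is the $p$-th power map
$\pi_*\omega\to\pi_*\Omega^p$. This map vanishes only at the origin, so these
connections also form a finite stack. Our stack is closed in the fiber product
of the two.
\end{proof}

\begin{lemma}\label{two}
On $(\PP^1;0,\infty)$ there is exactly one Miura $P$-oper with a given exponent
$a\in\Delta_P$ at $0$, over any base. It is dormant and has exponent $-a$ at
$\infty$.
\end{lemma}

\begin{proof}
Here $\Omega$ is trivial, so the normal form is $x\partial_x+f+v$ with $v$
constant. The element $f+v$ is conjugate to $-a$.
\end{proof}

\subsection{Adding a marked point}
Let $x$ be an unmarked section in the smooth locus of $X$, with local equation
$y$. Write a Miura $P$-oper $\mc E$ near $x$ as $\partial_y+f+v$. The gauge
transformation $y^{\rh}$ turns $y(\partial_y+f+v)$ into
$y\partial_y+f-\rh+O(y)$. This defines a Miura $P$-oper $\mc E^+$ on
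$(X,\Sigma+x)$ with exponent $\rh$ at $x$.

\begin{lemma}\label{plus}
\begin{itemize}
\item[(i)] The map $\mc E\mapsto\mc E^+$ is a bijection from dormant Miura
$P$-opers on $(X,\Sigma)$ to dormant Miura $P$-opers on $(X,\Sigma+x)$ with
exponent $\rh$ at $x$.
\item[(ii)] Let $\mc E$ be dormant, and let $\gamma\in P(\mc O_S[[y]])$ be a
horizontal frame with $\gamma(0)=1$. Then
$\gamma^+:=y^{\rh}\gamma y^{-\rh}$ lies in $P(\mc O_S[[y]])$. In the frame
$\gamma^+$, the connection of $\mc E^+$ is $y\partial_y-\rh$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We follow \cite[Lemma 3.2.2]{Wak2}. Injectivity is clear from normal forms.
A Miura $P$-oper with exponent $\rh$ can be written as
$y\partial_y+f-\rh+\sum_{n\ge1}v_ny^n$. For $\zeta\in\mf n_L\cap\mf g_j$, the
gauge transformation $\exp(\zeta y^n)$ adds $(j-n)\zeta+[\zeta,f]$ to $v_n$ and
fixes the earlier terms. Work with $n$ increasing and $j$ decreasing. Since
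$j<h$, we can remove all components of $v_n$ of degree $j>n$. The gauge
transformation $y^{-\rh}$ then gives $y\partial_y+u+y(f+v')$, with
$u\in\mf n_L\otimes\mc O_S$ and $v'$ regular. Dormancy forces $u=u^{[p]}=0$.

(ii) For $n<p$, the coefficient of $y^n$ in $\mr{Ad}(\gamma)$ is a sum of
products of at most $n$ factors, each of which is $\mr{ad}$ of a Taylor
coefficient of $f+v$. It therefore lowers the degree by at most $n$. Degrees
in $\mf g$ differ by at most $2h-2<p$. Hence $\mr{Ad}(\gamma^+)$ has no pole,
and its determinant is $1$. As $P$ is closed in $\mr{GL}(\mf g)$, the first
claim follows. The second holds because $\gamma^+y^{\rh}$ is horizontal.
\end{proof}

\section{The virtual fundamental class and the CohFT}

In this section we prove Theorem \ref{A}. We write $\mf A$ and $\mf Z$ for
$\mf A^P_{g,\vec a}$ and $\mf Z^P_{g,\vec a}$.

\subsection{The obstruction bundle}
Let $\mf p_{\mc E}$ be the adjoint bundle of the universal Miura $P$-oper over
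$\mf A$, and put $\mc F=\mf p_{\mc E}\otimes\Omega^p(-\Sigma)$. The grading of
$\mf p$ filters $\mf p_{\mc E}$, with quotients that are sums of the $\Omega^j$
for $|j|<h$. Hence $\pi_*\mc F$ and $\pi_*(\mc F\otimes\Omega)$ are vector
bundles on $\mf A$ that commute with base change. The $p$-curvature is a
section $\Psi$ of $\pi_*\mc F$ with zero locus $\mf Z$, and $\nabla\Psi=0$.
Over $\mf Z$ we put $\mr{Ob}:=\pi_*(\mc F^\nabla)$.

\begin{prop}\label{obs}
Over $\mf Z$ we have $R^1\pi_*(\mc F^\nabla)\cong\mf z\otimes\mc O$. The sheaf
$\mr{Ob}$ is a subbundle of $\pi_*\mc F|_{\mf Z}$, of rank
$\mr{rk}\,\mc T+\mathsf D$, and it contains the normal cone
$C_{\mf Z/\mf A}$.
\end{prop}

\begin{proof}
By Lemma \ref{hor} (ii), $R^1\pi_*(\mc F^\nabla)$ is the cokernel of
\[
\nabla:R^1\pi_*\,\mf p_{\mc E}(-\Sigma)\longrightarrow
R^1\pi_*(\mf p_{\mc E}\otimes\omega).
\]
The projection $\mf p\to\mf z$ and the trace map give a surjection from this
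cokernel onto $\mf z\otimes\mc O$. The target is free, so it suffices to show
that the surjection is bijective on geometric fibers. By Serre duality, we must
show that the horizontal global sections of
$\mf p_{\mc E}^\vee\cong(\mf g/\mf u)_{\mc E}$ are the constants in $\mf z$.

Let $\zeta\ne0$ be such a section, and let $\zeta_j$ be its component of lowest
degree. As $\Omega$ is ample, $j\ge0$. By \eqref{form}, horizontality gives
$[f,\zeta_j]\in\mf u$. If $j\ge1$, this says $[f,\zeta_j]=0$, which is
impossible. If $j=0$, it says that $\zeta_0$ is a constant in $\mf z$. Such a
constant is horizontal. The case $j\geq 1$, applied to $\zeta-\zeta_0$, then
shows that $\zeta=\zeta_0$.

So $R^1\pi_*(\mc F^\nabla)$ is free. By Lemma \ref{hor} (i), $\mr{Ob}$ is
locally free and commutes with base change. It is therefore a subbundle, and
it is the scheme-theoretic kernel of
$\nabla:\pi_*\mc F\to\pi_*(\mc F\otimes\Omega)$ over $\mf Z$. The identity
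$\nabla\Psi=0$ is a system of $\mc O_{\mf A}$-linear relations among the
equations of $\mf Z$. Hence the normal cone lies in this kernel.

It remains to compute the rank. We have
$\deg\mf p_{\mc E}=-(2g-2+r)\sum_{\alpha\in\Phi_P}\hgt\alpha$. On a smooth
curve, Lemma \ref{hor} (iii) gives
\begin{equation}\label{chi}
\begin{split}
\chi(\mc F^\nabla)={}&(g-1)\dim\mf p+r|\Phi_L^+|\\
&+\frac1p\sum_{\alpha\in\Phi_P}
\Bigl(\sum_j[\alpha(a_j)]-(2g-2+r)\hgt\alpha\Bigr).
\end{split}
\end{equation}
If we normalize a node and mark its two branches, both sides decrease by
$\dim\mf t$. For the left side, this is the dimension of the centralizer of the
residue. For the right side, use $[\alpha(a)]+[\alpha(-a)]=p$. Thus
\eqref{chi} holds for all stable curves. Now add $\dim\mf z$ and compare with
Proposition \ref{moduli}.
\end{proof}

In particular, $\mr{Ob}^\vee$ surjects onto the conormal sheaf of $\mf Z$. So
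$[\mr{Ob}^\vee\to\mc T^\vee]$ is a perfect obstruction theory relative to
$\Mbar_{g,r}$ in the sense of \cite{BF}.

\begin{defi}
We put $[\mf Z]^{\vir}:=0^!_{\mr{Ob}}[C_{\mf Z/\mf A}]$. Its push-forward to
$\Mbar_{g,r}$ is denoted by $\Lambda^P_{g,r}(e_{a_1},\dots,e_{a_r})$.
\end{defi}

We use three standard properties of this construction.
\begin{itemize}
\item[(V1)] On an open set where $\mf Z$ has the virtual dimension, it is a
local complete intersection, and $[\mf Z]^\vir$ is its fundamental cycle.
\item[(V2)] The construction commutes with pull-back along flat maps and along
regular local immersions of smooth base stacks \cite[Proposition 7.2]{BF}.
\item[(V3)] $[\mf Z]^\vir$ is the part in the virtual dimension of
\[
c(\mr{Ob})\,c(\mc T)^{-1}\cap\bigl(c(\mc T)\cap s(\mf Z,\mf A)\bigr),
\]
and the class in parentheses is unchanged if $\mf A$ is replaced by an affine
subbundle containing $\mf Z$ (\cite[Example 4.2.6]{Ful}, \cite{Sie}).
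\end{itemize}
By (V3), to compare two such classes of the same dimension it suffices to
compare the stacks and the ratios $c(\mr{Ob})/c(\mc T)$.

\subsection{Gluing and forgetting tails}

\begin{thm}\label{cohft}
The classes $\Lambda^P_{g,r}$ form a CohFT on $(\mc H_P,\eta)$ with unit
$e_{\rh}$.
\end{thm}

\begin{proof}
Symmetry is clear. By Lemmas \ref{two} and \ref{plus},
$\mf Z^P_{0,(a,b,\rh)}$ is a reduced point if $b=-a$ and is empty otherwise.
Since $\deg(a)+\deg(-a)=\hat c$ and $\deg(\rh)=0$, this gives
$\Lambda^P_{0,3}(e_a,e_b,e_{\rh})=\eta(e_a,e_b)$. The same two identities show
that the virtual dimensions agree in the two comparisons below.

\emph{Gluing.} Pull everything back along a gluing map of either kind. Let
$X'\to X$ be the normalization of the distinguished node, with its two branches
marked. A normal form on $X$ is a normal form on $X'$ whose coefficients $v$
agree at the two branches. The generator $x\partial_x-y\partial_y$ restricts to
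$x\partial_x$ and $-y\partial_y$, so this condition says that the two exponents
are opposite. Dormancy can be checked on $X'$, and the exponents of dormant
objects are locally constant. Hence the pull-back of $\mf Z$ is the disjoint
union, over $a\in\Delta_P$, of the stacks $\mf Z'_a$ of dormant Miura $P$-opers
on $X'$ with the additional exponents $(a,-a)$. The ambient stack of $\mf Z'_a$
is an affine subbundle of the pull-back of $\mf A$.

Evaluation at the node gives two exact sequences
\begin{gather*}
0\to\mc U'(-\Sigma')\to\mc U(-\Sigma)\to\mf v\otimes\mc O\to0,\\
0\to\mc F'^{\,\nabla}\to\mc F^\nabla\to\mf c\otimes\mc O\to0 .
\end{gather*}
Here the primes refer to $X'$, and $\mf c\subset\mf p$ is the centralizer of
the residue, which is constant in the normal form. All the sheaves $R^1\pi_*$
involved are free. Therefore $c(\mc T)=c(\mc T')$ and
$c(\mr{Ob})=c(\mr{Ob}')$ on $\mf Z'_a$. The gluing axioms follow from (V2) and
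(V3).

\emph{Forgetting a tail.} Work over $\Mbar_{g,r+1}$. Let $\widetilde X$ be the
universal curve, $x$ its last marked point, and $\varphi:\widetilde X\to X$ the
contraction that forgets $x$. Then
$\Omega_0:=\varphi^*\Omega=\omega_{\widetilde X}(\Sigma)$. Moreover
$R\varphi_*\mc O=\mc O$ and $R\varphi_*\mc O(-\Sigma)=\mc O(-\Sigma)$. By
normal forms, $\varphi^*$ identifies the Miura $P$-opers on $(X,\Sigma)$ and on
$(\widetilde X,\Sigma)$, and likewise the dormant ones. It does not change
$\mc T$. It does not change $\mr{Ob}$ either, because $\mc F^\nabla$ is locally
on $X$ the image of a projector. By Lemma \ref{plus} (i),
\[
\mf Z^P_{g,(\vec a,\rh)}\cong\mf Z^P_{g,\vec a}\times_{\Mbar_{g,r}}\Mbar_{g,r+1},
\]
and $\mc E\mapsto\mc E^+$ embeds the pull-back of $\mf A^P_{g,\vec a}$ in
$\mf A^P_{g,(\vec a,\rh)}$ as an affine subbundle.

Put $\mathbb L=x^*\Omega_0$. Marking $x$ replaces
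$\Omega_0^{\mathsf d}(-\Sigma)$ by
$\Omega_0^{\mathsf d}((\mathsf d-1)x-\Sigma)$. The quotient is filtered by
$\mathbb L,\dots,\mathbb L^{\mathsf d-1}$. The number of $j$ with
$\mathsf d_j>n$ is the number of roots in $\Phi_L^+$ of height $n$. So marking
$x$ multiplies $c(\mc T)$ by
$\prod_{\alpha\in\Phi_L^+}c(\mathbb L^{\hgt\alpha})$.

For $\mr{Ob}$ we use the frame $\gamma$ of Lemma \ref{plus} (ii). The
meromorphic horizontal sections of $\mc F$ near $x$ are sums of terms
$y^{pn}\zeta\otimes(dy/y)^p$ with $\zeta\in\mf p\cap\mf g_j$. Before $x$ is
marked, such a term is regular exactly when $n\ge1$. After $x$ is marked, it
is regular exactly when $pn+j\ge1$. The new terms are those with $n=0$ and
$j\ge1$. So the quotient of the two sheaves is $x^*(\mf n_L)_{\mc E}$, which
is filtered by the $\mathbb L^{\hgt\alpha}$ for $\alpha\in\Phi_L^+$. Both
sheaves $R^1\pi_*$ are free, so $c(\mr{Ob})$ is multiplied by the same factor
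as $c(\mc T)$. The unit axiom follows from (V2) and (V3).
\end{proof}

\subsection{The case of dormant opers}
Let $P=G$. Then $\Delta_G=\mathsf A$, the class opposite to $\lambda$ is
$\lambda^*$, and $\mathsf D=0$. By finiteness and (V1), $\Lambda^G_{g,r}$ is
the degree of the stack of dormant opers over $\Mbar_{g,r}$. This gives the
Frobenius algebra $\mc V$ of the Introduction.

\begin{lemma}\label{ss}
The algebra $\mc V$ is semisimple.
\end{lemma}

\begin{proof}
We use the argument of \cite[Theorem 5.3.1]{Wak2}. The pinned automorphism of
$G$ inducing $-w_0$ acts on dormant opers. So
$b_\lambda\mapsto b_{\lambda^*}$ is an algebra involution $x\mapsto x^*$. The
form $\eta(x,x^*)$ is positive definite. If $x^2=0$, then
$\eta(xx^*,(xx^*)^*)=0$. Hence $xx^*=0$, then $\eta(x,x^*)=0$, and so $x=0$.
\end{proof}

\section{Bethe divisors and sections of flag bundles}

From now on a Miura oper means a Miura $B^-$-oper. The goal of this section is
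Proposition \ref{key}, which computes two families of virtual numbers in genus
$0$.

\subsection{Horizontal sections of the flag bundle}\label{sec31}
Let $\theta=(\mc E,\nabla)$ be a dormant $G$-oper on $(\PP^1,\Sigma)$ over $k$,
where $\Sigma=\{0,\infty\}$ or $\{0,\infty,1\}$. Put $r=|\Sigma|$. The cells
$Y^w=BwB^-/B^-$, of codimension $\ell(w)$, define strata $\mc Y^w$ of
$\mc Y=\mc E\times^BY$. A Miura oper inducing $\theta$ is a horizontal section
of the open stratum $\mc Y^1$.

At a marked point of radius $\lambda\in\mathsf A$, the residue is conjugate to
$-\lambda$. Since $\mu_p$ is linearly reductive, the $G$-torsor has a formal
trivialization there in which $\nabla_\partial=y\partial_y-\lambda$.

\begin{lemma}\label{local}
In this trivialization, the horizontal sections of $\mc Y$ over the formal disc
are the sections $\tau=y^\lambda s(y^p)$, where $s$ is an arbitrary map from
the formal disc to $Y$. We have $s(0)\in Y^w$ if and only if $\tau(0)=wB^-$.
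In that case $\tau$ lies in $\mc Y^1$, and the resulting Miura oper has
exponent $w^{-1}\lambda$. For fixed $w$, the correspondence also holds in
families.
\end{lemma}

\begin{proof}
The point $\tau(0)$ is a zero of the vector field $\lambda$, so it equals some
$wB^-$. The standard affine chart at this point has coordinates $c_\beta$,
indexed by the roots with $w^{-1}\beta>0$. The cell $Y^w$ is defined by
$c_\beta=0$ for $\beta<0$. Horizontality reads
$y\partial_yc_\beta=\beta(\lambda)c_\beta$. As $0<|\beta(\lambda)|<p$, the
solutions are $c_\beta=y^{\beta(\lambda)}\phi_\beta(y^p)$, where $\phi_\beta$
is regular, and $\phi_\beta(0)=0$ if $\beta<0$. This proves the correspondence.

Suppose $\tau(0)\in\mc Y^u$. In an oper frame adapted to $\tau(0)$, the residue
lies in $\mr{Ad}(u)\mf b^-$ and has a nonzero component along every
$-\alpha_i$. This forces $u=1$. Finally, in the frame $w$ the residue is
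$-w^{-1}\lambda$.
\end{proof}

By Lemma \ref{plus} (ii), this also applies to $\theta^+$ at an unmarked point
$x$, with $\lambda=\rh$. There the condition $s(0)\in Y^w$ means
$\tau(x)\in\mc Y^w$.

In particular, every horizontal section $\tau$ lies generically in $\mc Y^1$.
Its \emph{Bethe divisor} is
\[
D_\tau=\textstyle\sum_i\tau^{-1}(\overline{\mc Y^{s_i}})\,\check\alpha_i .
\]
It is disjoint from $\Sigma$. The $T$-torsor of the reduction $\tau$ is
$\Omega^{\rh}(D_\tau)$, because the Schubert divisors represent the fundamental
weights. In the situation of Lemma \ref{local}, the identity
$y^\lambda w=w\,y^{w^{-1}\lambda}$ shows that the $T$-torsor of $\tau$ is that
of $s(y^p)$ twisted by $w^{-1}\lambda$ at the point. Comparing $\theta$ with
$\theta^+$, we obtain (cf.\ \cite{Fre} in characteristic $0$)
\begin{equation}\label{mult}
\mr{mult}_x(D_\tau)=\rh-w^{-1}\rh
\qquad\text{if $x\notin\Sigma$ and }\tau(x)\in\mc Y^w .
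\end{equation}

Now modify the $G$-torsor by $y^{-\lambda_j}$ at each marked point, where the
$\lambda_j$ are the radii. This removes the poles. By Cartier descent we obtain
a $G$-torsor $V_\theta$ on the Frobenius twist of $\PP^1$. The horizontal
sections $\tau$ correspond to the sections $s$ of $V_\theta/B^-$. If $s$ has
degree $d$ and $\tau$ has exponents $w_j^{-1}\lambda_j$, then
\begin{equation}\label{degree}
\deg D_\tau=pd+\textstyle\sum_jw_j^{-1}\lambda_j-(r-2)\rh .
\end{equation}
It follows that $d\in\Qv$, so $V_\theta$ lifts to the simply connected cover of
$G$. If $r=2$, the connection is globally $x\partial_x-\lambda$ by Lemma
\ref{two}. In that case $V_\theta$ is trivial, $\tau=x^\lambda s(x^p)$, and
$d\in\Qv_+$.

Let $\mc S_\theta(\vec a,m)$ be the scheme of horizontal sections with
exponents $\vec a$ and $\deg D_\tau=m$. Put
$\mc N_\tau=(\tau^*T_{\mc Y/\PP^1})^\nabla$. Locally, a horizontal section is
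a $\mu_p$-equivariant section of a smooth morphism, so it lifts over nilpotent
thickenings. Hence deformations of $\tau$ are given by $H^0(\mc N_\tau)$ and
obstructions lie in $H^1(\mc N_\tau)$. This also holds relative to any family
of dormant opers.

By Lemma \ref{hor}, $\mc N_\tau$ is filtered by line bundles of degrees
\begin{equation}\label{lines}
\frac1p\Bigl(\alpha(m)+(r-2)\hgt\alpha-\sum_j[\alpha(a_j)]\Bigr),
\qquad\alpha>0 .
\end{equation}
Therefore
\[
\chi(\mc N_\tau)=\vd(\vec a,m):=\hat c-\sum_j\deg(a_j)+\frac{2|m|}{p}.
\]
Since $\mc N_\tau$ is a quotient of $\mf g_{\mc E}^\nabla$, we have
$h^1(\mc N_\tau)\le C_\theta:=h^1(\mf g_{\mc E}^\nabla)$. If $r=2$, then
$\mf g_{\mc E}^\nabla$ is a sum of copies of $\mc O$ and $\mc O(-1)$, so
$C_\theta=0$. Together with \eqref{lines}, this proves the following.

\begin{lemma}\label{dimS}
We have $\dim\mc S_\theta(\vec a,m)\le\vd(\vec a,m)+C_\theta$. If $r=2$, or if
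$m$ is deep, then $H^1(\mc N_\tau)=0$ for all $\tau$, and
$\mc S_\theta(\vec a,m)$ is smooth of pure dimension $\vd(\vec a,m)$.
\end{lemma}

\subsection{Trees of rational curves}
Consider a dormant Miura oper on a stable curve of genus $0$ over $k$. Let $X$
be a component and $x$ a special point of $X$. The \emph{branch} at $x$ is
either the marked point $x$ itself or the tree attached at $x$. Let $a'_x$ be
the exponent at $x$ of the restriction to $X$. We give \emph{weight}
$\check\alpha_i$ to a marked point of exponent $\varepsilon_i$, and weight $0$
to a marked point of exponent $\rh$.

\begin{lemma}\label{tree}
\begin{itemize}
\item[(i)] Suppose that every marked point of the branch has exponent $\rh$ or
some $\varepsilon_i$, and let $n$ be their total weight. Then
$a'_x=w^{-1}\rh$ for some $w$, and $n\in\rh-w^{-1}\rh+p\Qv_+$.
\item[(ii)] Suppose that the branch is a tree with one distinguished marked
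point, of exponent $a$. Suppose that its other marked points have exponents
among the $\varepsilon_i$, with total weight $n$. Then $a'_x\in Wa$ and
\[
\deg(a'_x)-\deg(a)+2|n|/p\ge1 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) This is clear for a marked point. For a tree we use induction on the number
of components. Let $C$ be the component of the tree that meets $X$, and put the
node at $\infty\in C$. The exponent there is $-a'_x$. By induction and Lemma
\ref{plus}, the $G$-oper on $C$ extends without pole over all other special
points. Mark a non-special point $0$, with exponent $\rh$. Lemma \ref{two}
gives $a'_x=w^{-1}\rh$ for some $w$. The Miura structure extends to a
horizontal section $\tau$, and \eqref{degree} gives
$\deg D_\tau\in\rh-w^{-1}\rh+p\Qv_+$. The divisor $D_\tau$ is supported at the
other special points. By \eqref{mult} and induction,
$n\in\deg D_\tau+p\Qv_+$.

(ii) The left side is additive along the chain of components joining $X$ to the
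distinguished point. So we may assume that this chain is a single component
$C$. By (i), the $G$-oper on $C$ has only two singular points, which gives
$a'_x\in Wa$. The Miura structure is a point $\tau$ of
$\mc S_\theta((a,-a'_x),m')$ with $n-m'\in p\Qv_+$. By Lemma \ref{dimS}, the
left side equals
\[
\dim\mc S_\theta((a,-a'_x),m')+2|n-m'|/p .
\]
If $n\neq m'$, this is at least $2$. If $n=m'$, then $m'\ne0$ by stability. The
group $\mathbb G_m$ of automorphisms of the two-pointed line preserves
$\theta$ and moves $D_\tau$. So the dimension is at least $1$.
\end{proof}

\subsection{Spaces of quasi-sections}
Let $V$ be a $G$-torsor on $\PP^1$ that lifts to the simply connected cover.
Let $V_i$ be the vector bundle associated with
$H^0(Y,\mc O(\overline{Y^{s_i}}))^\vee$. A section $s$ of $V/B^-$ of degree
$d=\sum d_i\check\alpha_i$ is determined by its Pl\"ucker lines
$s^{(i)}:\mc O(-d_i)\to V_i$. So the scheme $\mr{Sec}_d(V)$ of such sections is
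locally closed in $\prod_i\PP H^0(V_i(d_i))$. By the Pl\"ucker relations,
every limit point has the form $(\phi_is'^{(i)})_i$, where $s'$ is a section of
some degree $d'$ and $\phi_i$ is a binary form of degree $d_i-d'_i$.

On any product of projective spaces indexed by $i$, let $H_i$ be the hyperplane
classes, and put $H^\kappa=\prod H_i^{\kappa_i}$. Let
$\langle\kappa\rangle_{V,d}$ be the degree of $H^\kappa$ on the closure of
$\mr{Sec}_d(V)$. For trivial $V$, let $M_{w,d}$ be the scheme of maps
$s:\PP^1\to Y$ of degree $d$ with $s(0)\in Y^w$. Let
$\langle\kappa\rangle_{w,d}$ be the degree of $H^\kappa$ on its closure.
Finally, write $\sigma^\kappa$ for the quantum product
$\prod\sigma_{s_i}^{*\kappa_i}$.

\begin{lemma}\label{quasi}
\begin{itemize}
\item[(i)] $\sum_dq^d\langle\kappa\rangle_{w,d}=\int_Y\sigma_w*\sigma^\kappa$.
\item[(ii)] For deep $d$ we have
$\langle\kappa\rangle_{V,d}=\langle\kappa\rangle_{1,d}$ for all $\kappa$.
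\item[(iii)] The functions $\kappa\mapsto\langle\kappa\rangle_{1,d}$, for
dominant $d\in\Qv$, are linearly independent.
\end{itemize}
\end{lemma}

\begin{proof}
(i) This is the usual comparison of quasimaps with stable maps (cf.\
\cite{Ber}). We carry it out over the Witt ring $W(k)$. The scheme $M_{w,d}$ is
smooth of relative dimension $n=\dim Y+2|d|-\ell(w)$, and we may assume
$\sum\kappa_i=n$. Choose disjoint sections $z_1,\dots,z_n$ of
$\PP^1\setminus\{0\}$. Choose translates $Y_1,\dots,Y_n$ of Schubert divisors,
$\kappa_i$ of them of type $i$, which are general in both fibers. The
conditions $s(z_j)\in Y_j$ are hyperplanes.

Consider a point of the closure of $M_{w,d}$ that lies on all these
hyperplanes. By stable reduction, it comes from a stable map to $\PP^1\times Y$
of degree $(1,d)$ with a marked point mapping to $\{0\}\times\overline{Y^w}$.
For each $j$, either a tree is attached at $z_j$, or the main component sends
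$z_j$ into $Y_j$. Since $Y$ is homogeneous, all strata of stable maps have the
expected dimension. So the stable maps outside $M_{w,d}$ with trees at $b$ of
the points $z_j$ form a family of dimension less than $n-b$. By Kleiman's
dimension theorem, valid in every characteristic, none of them satisfies the
other $n-b$ conditions.

The intersection is therefore finite over $W(k)$ and contained in $M_{w,d}$. It
is a complete intersection there, hence flat. In characteristic $0$ its degree
is the number of maps with $s(0)\in Y^w$ and $s(z_j)\in Y_j$. This is the
coefficient of $q^d$ in $\int_Y\sigma_w*\sigma^\kappa$ (cf.\
\cite[\S\,10]{FP}).

(ii) The stack of torsors on $\PP^1$ under the simply connected cover is smooth
and connected, and the trivial torsor is open in it. So there is a family over
a discrete valuation ring with special fiber $V$ and trivial generic fiber. For
dominant $d$ the relative scheme $\mr{Sec}_d$ is smooth, because the normal
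bundle of a section is filtered by the $\mc O(\alpha(d))$. For deep $d$ the
ambient spaces form projective bundles. It remains to see that the special
fiber of the closure has no component of full dimension in the boundary.

The limit points of type $d'\ne d$ form a set of dimension at most
\[
\dim Y+2|d'|+c+|d-d'| .
\]
Here we may take $c=h^1(\mf g_V)$ always, and $c=0$ if $d'$ is dominant. For
deep $d$, either $|d-d'|>h^1(\mf g_V)$ or $d'$ is dominant. In both cases the
bound is less than $\dim Y+2|d|$.

(iii) Number the simple roots. Let $Y_{(j)}$ be the partial flag variety given
by the first $j$ Pl\"ucker lines. For dominant $d$, the scheme $M_{1,d}$ is
nonempty, and it is smooth over the scheme of maps to $Y_{(j)}$. So the
projection of each of its components to the first $j$ factors has dimension
\[
n_j(d)=\dim Y_{(j)}+\textstyle\sum_{i\le j}c_{ji}d_i ,
\]
where the $c_{ji}>0$ are the coefficients of $c_1(Y_{(j)})$. The
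lexicographically largest $\kappa$ with $\langle\kappa\rangle_{1,d}\ne0$ is
given by $\kappa_1+\dots+\kappa_j=n_j(d)$ for all $j$. It determines $d$, and
the claim follows.
\end{proof}

\subsection{Virtual numbers of Bethe divisors}
For $\vec a\in\Delta^3$ and $m\in\Qv_+$, put
$\mf Z_m=\mf Z_{0,(\vec a,\varepsilon^m)}$. Its virtual dimension is
$\vd(\vec a,m)$. Place the first three marked points at $0,\infty,1$. The
positions of the remaining points define a morphism
\[
\mr{div}:\mf Z_m\longrightarrow
\textstyle\prod_i\mr{Sym}^{m_i}\PP^1=\prod_i\PP^{m_i}.
\]
We put
\[
I_m(\vec a;\kappa)=\frac1{m!}\int_{[\mf Z_m]^\vir}\mr{div}^*H^\kappa,
\]
and we put $I_m=0$ if $m\notin\Qv_+$. By \eqref{residue}, $I_m$ vanishes unless
$m\equiv\sum a_j-\rh$ modulo $p$.

\begin{prop}\label{key}
Let $d\in\Qv$, $w\in W$ and $\lambda,\lambda_1,\lambda_2,\lambda_3\in\mathsf A$.
\begin{itemize}
\item[(i)] If $\vec a=(w^{-1}\lambda,\lambda^*,\rh)$ and
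$m=pd+w^{-1}\lambda+\lambda^*$, then
$I_m(\vec a;\kappa)=\langle\kappa\rangle_{w,d}$.
\item[(ii)] If $\vec a=(\lambda_1,\lambda_2,\lambda_3)$ and
$m=pd+\sum\lambda_j-\rh$ with $d$ deep, then
$I_m(\vec a;\kappa)=N_{\lambda_1\lambda_2\lambda_3}\langle\kappa\rangle_{1,d}$.
\end{itemize}
\end{prop}

\begin{proof}
In case (i), let $\Sigma=\{0,\infty\}$ and let $\theta$ be the oper of Lemma
\ref{two} with radius $\lambda$ at $0$. In case (ii), let
$\Sigma=\{0,\infty,1\}$ and let $\theta$ run over the finitely many dormant
opers with radii $\lambda_j$. Write $\mc S_\theta$ for the scheme of horizontal
sections of degree $m$ with the given exponents along $\Sigma$. By Lemma
\ref{dimS}, it is smooth of dimension $\vd:=\vd(\vec a,m)$. Let
$U\subset\prod\PP^{m_i}$ be the open set where the $|m|$ points are distinct
and different from $0,\infty,1$. Put
$\mc S^\circ_\theta=\{\tau\mid D_\tau\in U\}$. By Lemma \ref{local},
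$\mc S^\circ_\theta$ is open in $M_{w,d}$ in case (i), and open in
$\mr{Sec}_d(V_\theta)$ in case (ii).

\emph{Step 1: these open sets are dense.} By \eqref{mult}, the points of
$D_\tau$ are distinct exactly when $\tau$ avoids the strata $\mc Y^u$ with
$\ell(u)\ge2$.

In case (ii), the normal bundle of each section $s$ is globally generated, so
evaluation at any point is smooth. Hence the conditions along $\Sigma$ are
dense. Also, the pairs $(\tau,x)$ with $\tau(x)$ in such a stratum have
codimension at least $2$. So a general $\tau$ avoids these strata.

In case (i), write $\tau=x^\lambda s(x^p)$. The oper reduction is a constant
Borel subgroup $B'$. By Lemma \ref{local}, it is opposite to every Borel
subgroup containing $T$, and in particular to $B$. The group $B$ acts on
$M_{w,d}$. For $b\in B$, the stratum containing $x^\lambda b\,s(x^p)$ is given
by the position of $s(x^p)$ relative to the conjugate of $B'$ by
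$b^{-1}x^{-\lambda}$. As $b$ varies, this conjugate runs through all Borel
subgroups opposite to $B$. So the bad pairs $(b,x)\in B\times\mathbb G_m$ have
codimension at least $2$. The same argument shows that $D_\tau$ avoids $1$ for
general $b$. Finally, the exponent at $\infty$ is $\lambda^*$ exactly when
$s(\infty)$ lies in the open $B^-$-orbit. That orbit contains the unique
$B$-fixed point, so it meets every $B$-orbit. Thus a general $B$-translate of
any $s$ lies in $\mc S^\circ_\theta$.

\emph{Step 2: the interior.} The preimage $\mr{div}^{-1}(U)$ is the locus of
smooth curves in $\mf Z_m$. By Lemmas \ref{plus} and \ref{local}, it represents
the following data: a dormant $G$-oper with the given radii, a horizontal
section with the given exponents and with $D_\tau\in U$, and an ordering of the
points of each color $i$. By Lemma \ref{dimS}, it is smooth of relative
dimension $\vd$ over the finite scheme of these opers. Let $n_\theta$ be the
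length of that scheme at $\theta$; in case (i), $n_\theta=1$. By (V1), the
equality
\begin{equation}\label{cycle}
\frac1{m!}\,\mr{div}_*[\mf Z_m]^\vir
=\sum_\theta n_\theta\,\overline{D_*[\mc S^\circ_\theta]}
\end{equation}
holds over $U$. Here $D$ is the map $\tau\mapsto D_\tau$, and the bar denotes
closure.

\emph{Step 3: the boundary.} We show that $\mr{div}(\mf Z_m)\setminus U$ has
dimension less than $\vd$. This implies that \eqref{cycle} holds everywhere.

Let $z\in\mf Z_m(k)$, and let $X=\PP^1$ be the component that survives when all
but the first three points are forgotten. Apply Lemma \ref{tree} (ii) to the
trees attached along $\Sigma$. Apply Lemma \ref{tree} (i) to all other
branches; in case (i) these include the branch at $1$. We find that the oper on
$X$ is one of the $\theta$, and that the Miura structure is a point $\tau$ of
some $\mc S_\theta(\vec a',m')$. Moreover
\[
\mr{div}(z)=D_\tau+\sum_{x\in\Sigma}n_x\,x+p\sum_{x\notin\Sigma}\beta_x\,x,
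\qquad n_x,\beta_x\in\Qv_+ .
\]
Put $\delta=\vd-\vd(\vec a',m')$. Then
\[
\delta=\sum_{x\in\Sigma}\Bigl(\deg(a'_x)-\deg(a_x)+\frac{2|n_x|}{p}\Bigr)
+2\sum_{x\notin\Sigma}|\beta_x| .
\]
A term of the first sum is at least $1$ if a tree is attached at $x$, and is
$0$ otherwise. So at most $\delta/2$ of the $\beta_x$ are nonzero. There are
finitely many numerical types. The divisors $\mr{div}(z)$ of a given type form
a set of dimension at most
\begin{equation}\label{bound}
\dim\mc S_\theta(\vec a',m')+\delta/2 .
\end{equation}

If $\delta=0$, then $\tau\in\mc S_\theta$ and $\mr{div}(z)=D_\tau$. By Step 1,
those of these divisors that lie outside $U$ form a set of dimension less than
$\vd$.

Now let $\delta>0$. If $\mc S_\theta(\vec a',m')$ has its expected dimension,
then \eqref{bound} equals $\vd-\delta/2$. This is always so in case (i). In
case (ii) it is so when $\delta\le2C_\theta$. Indeed, the function $\deg$ is
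bounded, so $m-m'\in\Qv_+$ is then bounded and $m'$ is deep. If instead
$\delta>2C_\theta$, then \eqref{bound} is at most
$\vd-\delta/2+C_\theta<\vd$ by Lemma \ref{dimS}.

\emph{Step 4: the degrees.} The oper reduction gives a rational linear form on
the Frobenius pull-back of $(V_\theta)_i$. Pairing it with $s^{(i)}$ gives a
linear map from $H^0((V_\theta)_i(d_i))$ to the sections of a fixed line bundle
on $\PP^1$. On $\mc S_\theta$, the divisor of the resulting section is the
$i$-th component of $D_\tau$ plus a fixed divisor supported on $\Sigma$. The
linear map does not vanish at any limit point $\phi_is'^{(i)}$, because every
horizontal section lies generically in $\mc Y^1$. So $D$ extends to a morphism
on the closure of $\mc S^\circ_\theta$, and it pulls $H_i$ back to $H_i$. Now
(i) follows from \eqref{cycle} and Step 1. For (ii), use in addition Lemma
\ref{quasi} (ii) and $\sum n_\theta=N_{\lambda_1\lambda_2\lambda_3}$.
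\end{proof}

\section{The quantum product}

In this section we deduce Theorem \ref{B} from Proposition \ref{key}, and we
record its enumerative consequences.

\subsection{The tensor product decomposition}
Put $K=\QQ[t^{\pm1}]$ and $q_i=t_i^p$. In $\mc H\otimes K$ define
\[
\mathbf e_{\lambda,w}=t^{\rh-w^{-1}\lambda}e_{w^{-1}\lambda},
\qquad
\xi_i=\mathbf e_{\rh,s_i}=t_ie_{\varepsilon_i}.
\]
The only nonzero pairings among the $\mathbf e_{\lambda,w}$ are
$\eta(\mathbf e_{\lambda,w},\mathbf e_{\lambda^*,w_0w})=t^{2\rh}$. We write $*$
for $*_t$, and $\xi^\kappa$ for the product $\prod\xi_i^{*\kappa_i}$.

\begin{lemma}\label{insert}
We have
$\eta(e_{a_1}*e_{a_2}*e_{a_3},\xi^\kappa)=\sum_mt^mI_m(\vec a;\kappa)$.
\end{lemma}

\begin{proof}
Put $n=\sum\kappa_i$. The left side is $t^\kappa$ times the degree $0$ part of
$\Lambda^t_{0,3+n}(e_{a_1},e_{a_2},e_{a_3},e_\varepsilon^\kappa)$. The map
$\Mbar_{0,3+n}\to(\PP^1)^n$ is birational. So the coefficient of $t^m$ is
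$1/(m-\kappa)!$ times the integral over $[\mf Z_m]^\vir$ of the classes that
fix the positions of $n$ chosen points, $\kappa_i$ of them of color $i$. On the
other hand, the pull-back of $H^\kappa$ to $(\PP^1)^{|m|}$ is a sum of
$m!/(m-\kappa)!$ such products. By symmetry, they all have the same integral.
\end{proof}

\begin{thm}\label{product}
The map $\mathbf e_{\lambda,w}\mapsto b_\lambda\otimes\sigma_w$ is an
isomorphism of $K$-algebras $\mc H\otimes K\to\mc V\otimes QH_K$, where
$QH_K=QH\otimes_{\QQ[q]}K$. It carries $\eta$ to $t^{2\rh}$ times the product
pairing. The product $*_t$ is semisimple for general $t$.
\end{thm}

\begin{proof}
The claim on the pairing was noted above. We use two facts about $QH$. First,
it is generated over $\QQ[q]$ by the $\sigma_{s_i}$. Second, $QH[q^{-1}]$ is an
integral domain. Indeed, by Peterson's theorem, proved in \cite{LS}, it is a
localization of the rational homology ring of the affine Grassmannian of the
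simply connected group, which is a polynomial ring.

\emph{The module structure.} Let $\mc H_\lambda$ be the $K$-span of the
$\mathbf e_{\lambda,w}$ for $w\in W$. Suppose that $\mf Z_m$ is nonempty for
$\vec a=(a,b,\varepsilon_i)$. By Lemmas \ref{tree}, \ref{plus} and \ref{two},
$b\in-Wa$. Hence $\xi_i*\mc H_\lambda\subset\mc H_\lambda$.

Define a linear isomorphism $\Theta:\mc H_\lambda\to QH_K$ by
$\mathbf e_{\lambda,w}\mapsto\sigma_w$. Lemma \ref{insert}, Proposition
\ref{key} (i) and Lemma \ref{quasi} (i) give
\[
\eta(x*\mathbf e_{\lambda^*,1},\xi^\kappa)
=t^{2\rh}\int_Y\Theta(x)*\sigma^\kappa
\qquad(x\in\mc H_\lambda).
\]
Apply this to $\xi_i*x$, and also to $x$ with $\kappa_i$ increased by $1$. We
see that $\Theta(\xi_i*x)-\sigma_{s_i}*\Theta(x)$ is orthogonal to every
$\sigma^\kappa$, so it is zero. For $\lambda=\rh$, it follows that
$\mc H_{\rh}$ is the subalgebra generated by the $\xi_i$, and that $\Theta$
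identifies it with $QH_K$. For every $\lambda$ it follows that
\begin{equation}\label{free}
\mathbf e_{\lambda,w}=\mathbf e_{\rh,w}*\mathbf e_{\lambda,1}.
\end{equation}

\emph{The three-point numbers.} Fix $\lambda_1,\lambda_2,\lambda_3$. By
Poincar\'e duality there is a unique $\nu\in QH_K$ such that
\[
\eta(\mathbf e_{\lambda_1,1}*\mathbf e_{\lambda_2,1}*\mathbf e_{\lambda_3,1},x)
=t^{2\rh}\int_Y\nu*\Theta(x)\qquad(x\in\mc H_{\rh}).
\]
By \eqref{free}, it remains to prove that
$\nu':=\nu-N_{\lambda_1\lambda_2\lambda_3}$ is zero. Lemma \ref{insert} gives
\[
\int_Y\nu*\sigma^\kappa
=\sum_{d\in\Qv}q^d\,I_{pd+\sum\lambda_j-\rh}(\lambda_1,\lambda_2,\lambda_3;\kappa).
\]
In particular $\nu\in QH[q^{-1}]$. By Proposition \ref{key} (ii), for deep $d$
the coefficient of $q^d$ in $\int_Y\nu'*\sigma^\kappa$ vanishes for all
$\kappa$.

Suppose $\nu'\ne0$. The domain $QH[q^{-1}]$ is finite over $\QQ[q^{\pm1}]$. So
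some multiple $\nu'*F$ is a nonzero Laurent polynomial $\sum_e\phi_eq^e$. Write
$F$ as a finite combination of terms $q^{e'}\sigma^{\kappa'}$. It follows that
for deep $d$,
\[
\textstyle\sum_e\phi_e\langle\kappa\rangle_{1,d-e}=0\qquad\text{for all }\kappa .
\]
This contradicts Lemma \ref{quasi} (iii). Hence $\nu'=0$.

Finally, $QH[q^{-1}]$ is a finite domain over $\QQ[q^{\pm1}]$, so it is
generically \'etale. Semisimplicity now follows from Lemma \ref{ss}.
\end{proof}

\subsection{Enumerative consequences}
A $2$d TQFT is determined by its Frobenius algebra. Let
$a_j=w_j^{-1}\lambda_j$, let $d\in\Qv$, and put
\[
m=pd+\textstyle\sum_jw_j^{-1}\lambda_j-(2g-2+r)\rh .
\]
Let $\deg^\vir$ denote the degree $0$ part of the push-forward of the virtual
class. Then Theorem \ref{product} gives, in every genus,
\begin{equation}\label{allgenus}
\begin{split}
&\frac1{m!}\deg^\vir\bigl(\mf Z_{g,(\vec a,\varepsilon^m)}/\Mbar_{g,r}\bigr)\\
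&\qquad=\deg\bigl(\mf Z^G_{g,\vec\lambda}/\Mbar_{g,r}\bigr)\cdot
[q^d]\int_Y\sigma_{w_1}*\dots*\sigma_{w_r}*\mathsf e^{*g}.
\end{split}
\end{equation}
Here $\mathsf e=\sum_w\sigma_w*\sigma_{w_0w}$, and $[q^d]$ extracts a
coefficient. The left side is $0$ if $m\notin\Qv_+$. These numbers are the
coefficients of $\omega^t$.

\begin{cor}\label{horn}
Let $(g,r)=(0,3)$. Suppose that $N_{\lambda_1\lambda_2\lambda_3}$ and the
Gromov--Witten invariant
$\langle\sigma_{w_1},\sigma_{w_2},\sigma_{w_3}\rangle_d$ are both nonzero. Then
$m\in\Qv_+$. If $m=0$, both numbers equal $1$.
\end{cor}

\begin{proof}
The first claim follows from \eqref{allgenus}. If $m=0$, then
$\mf A_{0,\vec a}$ is a reduced point. So the left side of \eqref{allgenus},
being nonzero, equals $1$. Both factors on the right are positive integers.
\end{proof}

\begin{rema}
Take $\lambda_j=\rh$ and $d=0$. Corollary \ref{horn} then says that a nonzero
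number $\int_Y\sigma_{w_1}\sigma_{w_2}\sigma_{w_3}$ with
$\sum w_j^{-1}\rh=\rh$ equals $1$. This recovers, uniformly in the type, the
theorem of Francone and Ressayre \cite{FR} that the structure constants of the
Belkale--Kumar product on $G/B$ are $0$ or $1$. It is an independent check on
Theorem \ref{product}.
\end{rema}

\section{The Witten--Kontsevich theorem for dormant Miura opers}

In this final section we prove Theorem \ref{C}. Fix a prime $l\ne p$, an
embedding $\QQ_l\subset\mathbb C$, and a trivialization of the Tate twist. The
stacks $\Mbar_{g,r}$ are smooth and proper over $\mathbb Z$. So their $l$-adic
cohomology over $k$ agrees with their cohomology over $\mathbb C$, compatibly
with gluing maps, forgetful maps and psi classes. Through the cycle map, we
regard $\Lambda$ and $\Lambda^t$ as CohFTs on the complex moduli spaces.

\subsection{The virtual classes in all genera}
Let $u_a$ be the linear coordinates on $\mc H$. By the formula for $\mathsf D$,
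the theories $\Lambda^t$ are homogeneous of conformal dimension $\hat c$ for
the Euler field $E=\sum_a(1-\deg(a))u_a\partial_{u_a}$. The grading operator is
$\mu(e_a)=(\deg(a)-\hat c/2)e_a$.

We use Teleman's theorem \cite{Tel} in the form given in \cite{PPZ1}. It says
that a homogeneous CohFT with unit, whose Frobenius algebra is semisimple,
equals $R.\omega$. Here $\omega$ is its degree $0$ part, and
$R=\sum_{n\geq 0}R_nz^n$ is the unique solution of
\begin{equation}\label{rec}
R_0=1,\qquad[R_{n+1},E*]=(n+\mu)R_n .
\end{equation}
The class $R.\omega$ is a sum over stable graphs, weighted by the inverse order
of the automorphism group \cite[Definition 2.13]{PPZ1}. Each leg carries
$R^{-1}(\psi)$. Each edge carries
\[
\frac{\eta^{-1}-R^{-1}(\psi')\,\eta^{-1}R^{-1}(\psi'')^{\mr t}}{\psi'+\psi''}.
\]
Each vertex carries the translate of $\omega$ by $z(1-R^{-1}(z))\mathbf 1$.

\begin{thm}\label{graphs}
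For general $t$ we have $\Lambda^t=R.\omega^t$, where $\omega^t$ is given by
\eqref{allgenus} and $R=\bigoplus R_\lambda$ is as in Theorem \ref{C} (i). The
class $\Lambda_{g,r}(e_{a_1},\dots,e_{a_r})$ is the part of degree $\mathsf D$,
and the parts of higher degree vanish.
\end{thm}

\begin{proof}
By Theorem \ref{product}, Teleman's theorem applies to $\Lambda^t$. At the
point $t$ we have $E=\frac2p\sum_i\xi_i$. So $E*$ acts on each $\mc H_\lambda$
as $\frac1pc_1(Y)*$.

The integer $[\alpha(w^{-1}\lambda)]$ equals $\alpha(w^{-1}\lambda)$ if
$w\alpha>0$, and equals $\alpha(w^{-1}\lambda)+p$ otherwise. Hence
\[
\deg(w^{-1}\lambda)=\ell(w)+\frac2p\langle\rho,w^{-1}\lambda-\rh\rangle,
\qquad
\frac{\hat c}2=\frac{\dim Y}2-\frac2p\langle\rho,\rh\rangle .
\]
So $\mu$ acts on $\mc H_\lambda$ as $\mu_\lambda$.

Both operators in \eqref{rec} preserve the decomposition into the
$\mc H_\lambda$. The block diagonal part of the solution is therefore again a
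solution. By uniqueness, $R=\bigoplus R_\lambda$, and each $R_\lambda$ is
unique. Finally, the term $m=0$ in \eqref{shift} has degree $\mathsf D$, and
all other terms have smaller degree.
\end{proof}

\subsection{The partition function}
Let $\hbar$ and $x_{d,a}$, for $d\ge0$ and $a\in\Delta$, be formal variables.
We pull the psi classes back from $\Mbar_{g,r}$. The \emph{partition function}
of dormant generic Miura $G$-opers is
\[
\mc Z=\exp\Bigl(\sum_{g,r}\frac{\hbar^{2g-2}}{r!}\sum_{\vec a,\vec d}\
\int_{[\mf Z_{g,\vec a}]^\vir}\prod_{j=1}^r\psi_j^{d_j}\
\prod_{j=1}^rx_{d_j,a_j}\Bigr).
\]
Put $\beta_a=\deg(a)+(1-\hat c)/2$ and $(\beta)_n=\beta(\beta+1)\cdots(\beta+n-1)$.
Put $\widetilde x_{d,a}=x_{d,a}-\delta_{d,1}\delta_{a,\rh}$ and
$\partial_{d,a}=\partial/\partial x_{d,a}$, with $\partial_{-1,a}=0$. For
$n\ge-1$ define
\begin{equation}\label{Ln}
\begin{split}
L_n={}&\sum_{d\ge0}\sum_a(\beta_a+d)_{n+1}\,\widetilde x_{d,a}\,\partial_{d+n,a}\\
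&+\frac{\hbar^2}2\sum_{d=0}^{n-1}\sum_a(-1)^{d+1}(\beta_a-d-1)_{n+1}\,
\partial_{d,-a}\,\partial_{n-1-d,a}\\
&+\frac{\delta_{n,-1}}{2\hbar^2}\sum_ax_{0,a}x_{0,-a}
+\frac{\delta_{n,0}}4\sum_a\beta_a(1-\beta_a).
\end{split}
\end{equation}
These are the standard Virasoro operators attached to $(\mc H,\eta,\mu)$, and
they satisfy $[L_n,L_{n'}]=(n-n')L_{n+n'}$ (cf.\ \cite{Giv}).

\begin{thm}\label{virasoro}
We have $L_n\mc Z=0$ for every $n\ge-1$.
\end{thm}

\begin{proof}
Let $\mc Z^t$ be the series defined in the same way from $\Lambda^t$. A
semisimple homogeneous CohFT satisfies the ancestor Virasoro constraints
(\cite{Giv}, \cite{Tel}; see \cite[Theorem 3.1]{GZ}). Up to additive scalars,
the ancestor Virasoro operators $L_n^t$ are polynomial in the endomorphism
$E*$, and they reduce to \eqref{Ln} when $E*=0$. Thus $L_n^t$ is polynomial in
$t$, and $L_n^0=L_n$.

Every coefficient of $(L_n^t\mc Z^t)/\mc Z^t$ is a polynomial in $t$. By
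Theorem \ref{product}, this series is a scalar for general $t$. It is therefore
a scalar for $t=0$. So $\mc Z$ is an eigenvector of every $L_n$. Each $L_n$ is
a multiple of a commutator of two of these operators, so its eigenvalue is $0$.
\end{proof}

\end{document}
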